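\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cof}{\mathrm{cof}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SQ}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}

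\title{Fresh sets over measurable ultrapowers without the GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a normal ultrafilter on a measurable cardinal $\delta$. Assuming the $\GCH$ from $\delta$ on and two kinds of square principles, L\"ucke and M\"uller determined the limit ordinals that have an unbounded subset which is fresh over $\Ult(\VV,U)$. We prove that, for cardinals of cofinality greater than $2^\delta$, their characterization follows from the principles $\square(\theta)$ alone, with no assumption on cardinal arithmetic. For arbitrary limit ordinals of such cofinality, we show that the $\GCH$ can be replaced by $\pp(\kappa)=\kappa^+$ for singular $\kappa$ of cofinality $\delta$, and that the principles $\square_\kappa$ cannot be omitted. We also answer their question on fresh subsets of successors of singular cardinals.
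\end{abstract}

\maketitle

\section{Introduction}

This paper is about the sets of ordinals that a measurable ultrapower misses although it contains all of their proper initial segments. Throughout, $U$ is a normal ultrafilter on a measurable cardinal $\delta$, and $j:\VV\to M=\Ult(\VV,U)$ is its ultrapower embedding. Freshness was introduced by Hamkins in \cite{Ha}, and it was studied for ultrapowers by Sakai \cite{Sa}, Shani \cite{Sh}, and L\"ucke and M\"uller \cite{LM}.

\begin{definition}
A subset $A$ of a limit ordinal $\lambda$ is \emph{amenable} if $A\cap\alpha\in M$ for all $\alpha<\lambda$. If, in addition, $A\notin M$, then $A$ is \emph{fresh} over $M$. Such a set is unbounded in $\lambda$, and we say that $\lambda$ \emph{carries a fresh set}.
\end{definition}

If $\cof(\lambda)$ is at most $\delta$ or is weakly compact, then $\lambda$ carries no fresh set. The main result of \cite{LM} provides a converse in models with many square sequences.

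\begin{definition}
A \emph{coherent sequence} on a limit ordinal $\nu$ is a sequence $\seq{C_\gamma}{\gamma\in\Lim\cap\nu}$ such that $C_\gamma$ is a club in $\gamma$ and $C_\beta=C_\gamma\cap\beta$ for every $\beta$ in the set $\Lim(C_\gamma)$ of limit points of $C_\gamma$ below $\gamma$. A \emph{thread} is a club $C$ in $\nu$ with $C\cap\gamma=C_\gamma$ for all $\gamma\in\Lim(C)$.

For regular uncountable $\theta$, the principle $\square(\theta)$ asserts that some coherent sequence on $\theta$ has no thread. The principle $\square_\kappa$ asserts that some coherent sequence on $\kappa^+$ consists of sets of order type at most $\kappa$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{LM}}]\label{thm:LM}
Assume:
\begin{enumerate}
\item[(a)] $2^\kappa=\kappa^+$ for all cardinals $\kappa\geq\delta$.
\item[(b)] $\square(\theta)$ holds for all regular $\theta>\delta^+$ that are not weakly compact.
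\item[(c)] $\square_\kappa$ holds for all singular $\kappa>\delta$.
\end{enumerate}
Then a limit ordinal $\lambda$ carries a fresh set if and only if $\cof(\lambda)$ is greater than $\delta$ and not weakly compact.
\end{theorem}

We will show that, for cardinals of cofinality above $2^\delta$, both (a) and (c) are superfluous. For the other limit ordinals of such cofinality, a weak consequence of (a) suffices. To state it, recall that for singular $\kappa$, Shelah's $\pp(\kappa)$ is the supremum of the cofinalities of the ultraproducts $\prod a/D$, where $a$ is a cofinal set of $\cof(\kappa)$ many regular cardinals below $\kappa$ and $D$ is an ultrafilter on $a$ containing no bounded set. We always have $\kappa^+\leq\pp(\kappa)\leq\kappa^{\cof(\kappa)}$.

\begin{theorem}\label{thm:main}
Assume \textup{(b)}, and let $\lambda$ be a limit ordinal with $\cof(\lambda)>2^\delta$. Suppose that one of the following holds:
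\begin{enumerate}
\item[(1)] $\lambda$ is a cardinal.
\item[(2)] For every singular cardinal $\kappa$ of cofinality $\delta$, we have $\square_\kappa$ and $\pp(\kappa)=\kappa^+$.
\end{enumerate}
Then $\lambda$ carries a fresh set if and only if $\cof(\lambda)$ is not weakly compact.
\end{theorem}

Below $2^\delta$ the picture changes: Cummings \cite{Cu} constructed a model in which $2^\delta>\delta^+$ and $\mathcal P(\delta^+)\subseteq M$, so that $\delta^+$ carries no fresh set. If $2^\delta=\delta^+$, then all cofinalities are covered, and we obtain the following strengthening of Theorem \ref{thm:LM}.

\begin{corollary}\label{cor:main}
If $2^\delta=\delta^+$ and \textup{(b)} holds, then the equivalence in Theorem \ref{thm:LM} holds for every infinite cardinal $\lambda$. If \textup{(2)} holds as well, then it holds for every limit ordinal $\lambda$.
\end{corollary}

The second case of Theorem \ref{thm:main} rests on the next result. For $\lambda=\kappa^+$, its last statement was proved in \cite[Theorem 4.3]{LM} under the extra hypothesis $2^\kappa=\kappa^+$, and \cite[Question 8.1]{LM} asks whether this hypothesis can be removed.

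\begin{theorem}\label{thm:succ}
Let $\kappa$ be a singular cardinal of cofinality $\delta$ such that $\square_\kappa$ holds. Then every limit ordinal $\lambda$ with $\cof(\lambda)=\kappa^+$ and $\cof^M(\lambda)>\sup j[\kappa]$ carries a fresh set. In particular, if $\mu^\delta<\kappa$ for all $\mu<\kappa$, then every limit ordinal of cofinality $\kappa^+$ carries a fresh set.
\end{theorem}

Thus, if $\kappa$ is a singular strong limit cardinal of cofinality $\delta$ and $\kappa^+$ carries no fresh set, then $\square_\kappa$ fails, and so $\mathrm{AD}$ holds in $\mathrm L(\mathbb R)$ by \cite{St}. No instance of the singular cardinal hypothesis is needed for this.

Our last result shows that the distinction between cardinals and ordinals in Theorem \ref{thm:main} is necessary. It also shows that (c) cannot be dropped from Theorem \ref{thm:LM}, and that $\square_\kappa$ cannot be weakened to $\square(\kappa^+)$ in Theorem \ref{thm:succ}.

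\begin{theorem}\label{thm:counter}
Assume the $\GCH$, and let $\delta<\sigma<\Lambda$, where $\delta$ and $\Lambda$ are measurable and $\sigma$ is supercompact. Then there is a forcing extension in which $\VV_\Lambda$ is a model of $\mathrm{ZFC}$ with the following properties: $U$ is a normal ultrafilter on $\delta$, statements \textup{(a)} and \textup{(b)} hold, and, for some singular $\kappa$ of cofinality $\delta$, some limit ordinal of cofinality $\kappa^+$ carries no fresh set.
\end{theorem}

We do not know whether the hypothesis on $\pp$ can be removed from (2); see Section \ref{sec:open}.

The proof of \cite[Theorem 4.3]{LM} diagonalizes against all subsets of $\kappa^+$ in $M$, which requires that there are only $\kappa^+$ many of them. Our arguments involve no such counting. We show that if $M$ contained all amenable clubs, then it could define $j[\delta^+]$ by checking which members of a certain sequence of sets are stationary. For cardinals, the required clubs are assembled from clubs in smaller cardinals along a pcf scale of $M$.

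\section{Amenable clubs}\label{sec:clubs}

This section contains our criterion for the existence of fresh sets, together with a construction of amenable clubs. We first fix some conventions.

We write $[f]$ for the element of $M$ represented by a function $f$ whose domain is in $U$, and \emph{almost all} refers to $U$. Cofinalities, clubs and stationary sets are meant in the sense of $\VV$ unless $M$ is mentioned. We set $\tau=(2^\delta)^+$.

The following standard facts (see \cite{Je,Ka}) are used without comment. The model $M$ is closed under $\delta$-sequences and does not contain $j[\delta^+]$. The map $j$ is continuous at ordinals of cofinality different from $\delta$, and $|j(\delta)|=2^\delta$ and $j(\tau)=\tau$. Every function from $\delta$ to the ordinals is constant or strictly increasing on a set in $U$. We also need some results from \cite{LM}, cited with the numbering of the arXiv version.

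\begin{fact}\label{fact:LM}
Let $\lambda$ be a limit ordinal.
\begin{enumerate}
\item If $\cof(\lambda)\leq\delta$ or $\cof(\lambda)$ is weakly compact, then $\lambda$ carries no fresh set \textup{(Proposition 1.2)}.
\item If $\cof(\lambda)=\delta^+=2^\delta$, then $\lambda$ carries a fresh set \textup{(Proposition 1.3)}.
\item If $\theta>\delta$ is regular and $\square(\theta)$ holds, then $j(\theta)$ carries a fresh set \textup{(Theorem 3.2)}.
\item If $\cof^M(\lambda)$ carries a fresh set, then so does $\lambda$: take the image under an increasing cofinal map in $M$ \textup{(Proposition 5.1)}.
\item If $\cof(\lambda)>\delta$ and $A\subseteq\lambda$ is fresh over $M$, then $A$ is not in the ultrapower by $U$ of any $(\delta+1)$-strategically closed forcing extension of $\VV$ \textup{(Lemma 7.2)}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:criterion}
Let $\nu>j(\delta^+)$ be regular in $M$, and let $\seq{S_a}{a<j(\delta^+)}\in M$ be a sequence of subsets of $\nu$ such that:
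\begin{enumerate}
\item If $a\in j[\delta^+]$, then $S_a$ is stationary in $\nu$.
\item If $a\notin j[\delta^+]$, then some amenable club in $\nu$ is disjoint from $S_a$.
\end{enumerate}
Then $\nu$ carries a fresh set.
\end{lemma}

\begin{proof}
Otherwise, the clubs in (ii) belong to $M$. Then $j[\delta^+]$ is the set of all $a$ such that $S_a$ is stationary in $M$, and hence $j[\delta^+]\in M$.
\end{proof}

We will obtain the sets $S_a$ from coherent sequences. Given a coherent sequence $\vec C$ on $\nu$ and ordinals $u,x,x'<\nu$, let
\[
Z(\vec C,u,x,x')=\Set{y\in\Lim\cap\nu}{y>u,\ x\leq\min(C_y\setminus u)<x'}.
\]
By coherence, if $y$ is in this set and $y\in\Lim(C_{y'})$, then $y'$ is in this set too. The next lemma is a version of \cite[Lemma 3.2]{Ri} for ordinals.

\begin{lemma}\label{lem:roots}
Let $\vec C$ be a coherent sequence without a thread on an ordinal $\nu$ of uncountable cofinality, and let $\Gamma\subseteq\Lim\cap\nu$ be stationary. Then there is $u<\nu$ such that, for every $x<\nu$, there is $x'<\nu$ for which $\Gamma\cap Z(\vec C,u,x,x')$ is stationary.
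\end{lemma}

\begin{proof}
Suppose not, and let $\seq{y_\gamma}{\gamma<\cof(\nu)}$ enumerate a club in $\nu$ in increasing order. For each $\gamma$, pick $x_\gamma<\nu$ such that $\Gamma\cap Z(\vec C,y_\gamma,x_\gamma,x')$ is non-stationary for all $x'<\nu$. By Fodor's Lemma, a regressive function on a stationary subset of $\nu$ is bounded on a stationary set. So only non-stationarily many $y\in\Gamma$ above $y_\gamma$ satisfy $\min(C_y\setminus y_\gamma)\geq x_\gamma$.

A diagonal intersection now gives a club $K\subseteq\cof(\nu)$ of limit ordinals with the following property: if $\gamma<\gamma'\in K$, then $x_\gamma<y_{\gamma'}$, and if also $y_{\gamma'}\in\Gamma$, then $\min(C_{y_{\gamma'}}\setminus y_\gamma)<x_\gamma$. Let $H=\Gamma\cap\Set{y_\gamma}{\gamma\in K}$. If $y<y'$ are in $H$, then $C_{y'}$ meets $[y_\gamma,y)$ whenever $y_\gamma<y$, and hence $y\in\Lim(C_{y'})$. Therefore $\bigcup_{y\in H}C_y$ is a thread, a contradiction.
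\end{proof}

The following recursion is a simplified form of the construction of indexed squares by Lambie-Hanson and L\"ucke in \cite[Theorem 3.4]{LL}. The passage to the ultrapower is as in \cite[Theorem 3.2]{LM}.

\begin{lemma}\label{lem:thread}
Let $\vec C$ be a coherent sequence on a regular cardinal $\theta>\delta$, and let $\iota:\theta\to\delta$ satisfy $\iota(\beta)\leq\iota(\gamma)$ whenever $\beta\in\Lim(C_\gamma)$. Then there is an amenable club $D$ in $j(\theta)$ such that
\[
j[\theta]\subseteq D\subseteq\Set{x<j(\theta)}{j(\iota)(x)\leq\delta}.
\]
Moreover, if $\seq{\kappa_\xi}{\xi<\delta}$ is an increasing sequence of infinite cardinals with $\otp(C_\gamma)\leq\kappa_{\iota(\gamma)}$ for all limit $\gamma<\theta$, then all proper initial segments of $D$ have cardinality at most $[\xi\mapsto\kappa_\xi]$ in $M$.
\end{lemma}

\begin{proof}
By recursion on $\gamma<\theta$, we define closed sets $c_{\gamma,\xi}$ with maximum $\gamma$, for $\iota(\gamma)\leq\xi<\delta$, such that:
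\begin{enumerate}
\item $\iota(\beta)\leq\xi$ for all $\beta\in c_{\gamma,\xi}$.
\item If $\beta<\gamma$, then $c_{\beta,\xi}=c_{\gamma,\xi}\cap(\beta+1)$ for all sufficiently large $\xi<\delta$.
\item If $\beta\in\Lim(C_\gamma)$, then this equation holds for all $\xi\geq\iota(\gamma)$.
\end{enumerate}
Set $c_{0,\xi}=\{0\}$. If $\gamma=\beta+1$, set $c_{\gamma,\xi}=c_{\beta,\xi}\cup\{\gamma\}$ if $\xi\geq\iota(\beta)$, and $c_{\gamma,\xi}=\{\gamma\}$ otherwise.

Suppose that $\Lim(C_\gamma)$ is unbounded in $\gamma$, and let $\xi\geq\iota(\gamma)$. By coherence, the assumption on $\iota$ and (iii), the sets $c_{\beta,\xi}$ with $\beta\in\Lim(C_\gamma)$ are defined and end-extend one another. Let $c_{\gamma,\xi}$ be their union together with $\gamma$. This gives (iii), and (ii) follows by passing through an element of $\Lim(C_\gamma)$.

Suppose that $\gamma$ is a limit ordinal and $\Lim(C_\gamma)$ is bounded in $\gamma$. Pick an increasing sequence $\seq{\gamma_n}{n<\omega}$ cofinal in $\gamma$, with $\gamma_0=\max\Lim(C_\gamma)$ if $\Lim(C_\gamma)\neq\emptyset$. By (ii), there is $\zeta\in[\iota(\gamma),\delta)$ such that, for all $\xi\geq\zeta$, the sets $c_{\gamma_n,\xi}$ are defined and end-extend one another. For $\xi\geq\zeta$, let $c_{\gamma,\xi}=\{\gamma\}\cup\bigcup_n c_{\gamma_n,\xi}$. This ensures (ii). For $\iota(\gamma)\leq\xi<\zeta$, let $c_{\gamma,\xi}=c_{\gamma_0,\xi}\cup\{\gamma\}$ if $\Lim(C_\gamma)\neq\emptyset$, and $c_{\gamma,\xi}=\{\gamma\}$ otherwise. Then (iii) holds, because every element of $\Lim(C_\gamma)$ below $\gamma_0$ is in $\Lim(C_{\gamma_0})$. Clause (i) is preserved in all cases.

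The sets $[\xi\mapsto c_{\gamma,\xi}]$ are closed, have maximum $j(\gamma)$, and end-extend one another by (ii). Their union $D$ is therefore an amenable club in $j(\theta)$ containing $j[\theta]$. By (i) and normality, $j(\iota)(x)\leq\delta$ for all $x\in D$. Under the additional assumption, induction on $\gamma$ shows that $|c_{\gamma,\xi}|\leq\kappa_\xi$, which proves the last statement.
\end{proof}

\begin{corollary}\label{cor:avoid}
Let $\vec C$ be a coherent sequence on a regular cardinal $\theta>\delta^+$, let $u<\theta$, and let $\seq{r_\alpha}{\alpha<\delta^+}$ be a strictly increasing sequence in $\theta$. Define $\vec Z(\alpha)=Z(\vec C,u,r_\alpha,r_{\alpha+1})$ for $\alpha<\delta^+$. If $a\in j(\delta^+)\setminus j[\delta^+]$, then some amenable club in $j(\theta)$ is disjoint from $j(\vec Z)(a)$.
\end{corollary}

\begin{proof}
We have $a=[f]$ for some $B\in U$ and some injection $f:B\to\delta^+$. The sets $\vec Z(\alpha)$ are pairwise disjoint. So we may define $\iota(\gamma)=\xi+1$ if $\xi\in B$ and $\gamma\in\vec Z(f(\xi))$, and $\iota(\gamma)=0$ if there is no such $\xi$. If $\beta\in\Lim(C_\gamma)$ and $\iota(\beta)>0$, then $\iota(\gamma)=\iota(\beta)$. Hence Lemma \ref{lem:thread} applies, and it yields the desired club because $j(\iota)$ has the constant value $\delta+1$ on $j(\vec Z)(a)$.
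\end{proof}

\section{Successors of singular cardinals}

We now use $\square_\kappa$ to find an amenable club in $j(\kappa^+)$ of small order type. Its enumeration lets us move the clubs given by Corollary \ref{cor:avoid} down to smaller ordinals.

\begin{proof}[Proof of Theorem \ref{thm:succ}]
If $\mu^\delta<\kappa$ for all $\mu<\kappa$, then $\sup j[\kappa]=\kappa$, so the second statement follows from the first. Set $\nu=\cof^M(\lambda)$. Then $\cof(\nu)=\kappa^+$ and $\nu>\sup j[\kappa]>j(\delta^+)$. By Fact \ref{fact:LM}(iv), it suffices to show that $\nu$ carries a fresh set.

Since $\kappa$ is singular, there is a $\square_\kappa$-sequence $\vec C$ with $\otp(C_\gamma)<\kappa$ for all $\gamma$ (see \cite[Lemma 4.2]{LM}). Let $\seq{\kappa_\xi}{\xi<\delta}$ be an increasing continuous sequence of infinite cardinals cofinal in $\kappa$. By normality, $[\xi\mapsto\kappa_\xi]=\sup j[\kappa]$. For limit $\gamma<\kappa^+$, let $\iota(\gamma)$ be the least $\xi$ with $\otp(C_\gamma)\leq\kappa_\xi$, and let $\iota$ vanish elsewhere.

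Lemma \ref{lem:thread} gives an amenable club $X$ in $j(\kappa^+)$ that contains $j[\kappa^+]$ and whose proper initial segments have cardinality less than $\nu$ in $M$. Let $e:\rho\to X$ be its increasing enumeration. Then $\rho\leq\nu$, the map $e$ is continuous, and $e\rest\beta\in M$ for all $\beta<\rho$.

\smallskip
\noindent\emph{Case 1: $\rho<\nu$.} Pick functions $g_\gamma$, for $\gamma<\kappa^+$, such that the ordinals $[g_\gamma]$ are cofinal in $\nu$. The function $G=[\xi\mapsto\seq{g_\gamma(\xi)}{\gamma<\kappa^+}]\in M$ has domain $j(\kappa^+)$ and satisfies $G(j(\gamma))=[g_\gamma]$. Replacing its values outside $\nu$ by $0$, we may assume that it maps into $\nu$. For $\beta<\rho$, let $y(\beta)=\sup_{\alpha<\beta}G(e(\alpha))$. Since $\nu$ is regular in $M$, we have $y(\beta)<\nu$.

The map $y$ is non-decreasing and cofinal in $\nu$, and its proper initial segments are in $M$. So its range is an amenable unbounded subset of $\nu$ of order type at most $\rho$. This set is not in $M$, because $\rho<\nu$.

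\smallskip
\noindent\emph{Case 2: $\rho=\nu$.} Assume, for a contradiction, that $\nu$ carries no fresh set. Let $\Gamma$ be the set of ordinals of countable cofinality below $\kappa^+$. A $\square_\kappa$-sequence has no thread. So Lemma \ref{lem:roots} gives $u<\kappa^+$ and a strictly increasing sequence $\seq{r_\alpha}{\alpha<\delta^+}$ in $\kappa^+$ such that every set $\vec Z(\alpha)=Z(\vec C,u,r_\alpha,r_{\alpha+1})$ has stationary intersection with $\Gamma$. For $a<j(\delta^+)$, define
\[
S_a=e^{-1}[j(\vec Z)(a)].
\]

\begin{claim*}
The sequence $\seq{S_a}{a<j(\delta^+)}$ is in $M$.
\end{claim*}

\begin{proof}[Proof of the Claim]
The sets $S_a$ are pairwise disjoint. For $\beta<\nu$, let $s(\beta)=a$ if $\beta\in S_a$, and $s(\beta)=j(\delta^+)$ if there is no such $a$. All proper initial segments of $s$ are in $M$. Hence $\Set{(j(\delta^+)+1)\cdot\beta+s(\beta)}{\beta<\nu}$ is an amenable subset of $\nu$. By our assumption, this set is in $M$, and it codes $s$.
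\end{proof}

The map $e^{-1}\circ j:\kappa^+\to\nu$ is strictly increasing, cofinal, and continuous at the points of $\Gamma$. It therefore maps $\vec Z(\alpha)\cap\Gamma$ onto a stationary subset of $\nu$, and this subset is contained in $S_{j(\alpha)}$.

If $a\notin j[\delta^+]$, then Corollary \ref{cor:avoid} gives an amenable club $D$ in $j(\kappa^+)$ disjoint from $j(\vec Z)(a)$. Since $D\cap X$ is a club, $e^{-1}[D]$ is an amenable club in $\nu$ disjoint from $S_a$. Now Lemma \ref{lem:criterion} contradicts our assumption.
\end{proof}

Case 1 above also gives a short proof of \cite[Theorem 5.2]{LM}.

\section{Scales in $\Ult(\VV,U)$}

Our next aim is to construct fresh sets without the principles $\square_\kappa$. The role of the enumeration $e$ will be played by a scale.

Let $J$ be an ideal on a set $B$. For ordinal-valued functions on $B$, write $f<_Jg$ if $\Set{\eta\in B}{f(\eta)\geq g(\eta)}\in J$, and define $\leq_J$ in the same way. A \emph{$J$-scale} in a product of limit ordinals indexed by $B$ is a $<_J$-increasing and $<_J$-cofinal sequence in this product. An \emph{exact upper bound} of a $<_J$-increasing sequence is a $\leq_J$-upper bound $h$ such that every $g<_Jh$ is $<_J$-below some term of the sequence. We use two results of Shelah \cite{She}; see also \cite{AM} and \cite[Chapter 24]{Je}.

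\begin{fact}\label{fact:pcf}
\begin{enumerate}
\item If $a$ is a non-empty set of regular cardinals with $2^{|a|}<\min(a)$, then $\pcf(a)$ has a largest element $\rho$. The sets $x\subseteq a$ with $\pcf(x)\subseteq\rho$ form a proper ideal $J$, and $\prod a$ has a $J$-scale of length $\rho$.
\item If $J$ is a proper ideal on $B$, then every $<_J$-increasing sequence whose length has cofinality greater than $2^{|B|}$ has an exact upper bound.
\end{enumerate}
\end{fact}

We call $J$ \emph{suitable} if $J\in M$ is an ideal on some $B\in U$ and $J\cap U=\emptyset$. In this case, $f<_Jg$ implies $[f]<[g]$, and a $J$-scale restricts to a scale on any subset of $B$ in $U$. Since $M$ contains all ordinal-valued functions on $B$, the notions just defined are absolute between $M$ and $\VV$.

\begin{definition}\label{def:scaled}
A regular cardinal $\nu$ of $M$ is \emph{scaled} if there are a set $B\in U$, a strictly increasing function $b$ on $B$ whose values are regular cardinals greater than $\tau$, and a suitable ideal $J$ on $B$, such that $\nu=[b]$ and $M$ contains a $J$-scale of length $\nu$ in $\prod_{\eta\in B}j(b(\eta))$.
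\end{definition}

\begin{theorem}\label{thm:scaled}
Let $B$, $b$ and $J$ witness that $\nu$ is scaled. If $\square(b(\eta))$ holds for almost all $\eta$, then $\nu$ carries a fresh set.
\end{theorem}

\begin{proof}
Assume that $\nu$ carries no fresh set. After shrinking $B$, we may fix a $\square(b(\eta))$-sequence $\vec C^\eta$ for every $\eta\in B$. Let $\seq{F_\beta}{\beta<\nu}\in M$ be a $J$-scale in $\prod_{\eta\in B}j(b(\eta))$, and let
\[
\Gamma=\Set{\beta<\nu}{\cof(\beta)=\tau},\qquad \Gamma^*=\Set{\beta<\nu}{\cof^M(\beta)>(2^\delta)^M}.
\]
Then $\Gamma\subseteq\Gamma^*\in M$. Any $\tau$ many elements of $\prod_{\eta\in B}b(\eta)$ have a pointwise bound, so $\cof(\nu)>\tau$ and $\Gamma$ is stationary. By Fact \ref{fact:pcf}(ii), applied in $M$, we may assume that $F_\beta$ is an exact upper bound of $\seq{F_\alpha}{\alpha<\beta}$ for all $\beta\in\Gamma^*$.

\begin{claim*}
There is a club $K$ in $\nu$ such that, if $\beta=[f]\in\Gamma\cap K$, then $F_\beta(\eta)=j(f(\eta))$ for almost all $\eta$.
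\end{claim*}

\begin{proof}[Proof of the Claim]
For $\beta=[f]<\nu$, set $p(\beta)=[F_\beta]$ and $q(\beta)=[j\circ f]$. Both maps are strictly increasing from $\nu$ into $[j\circ b]$. The map $p$ is cofinal because we started from a scale, and $q$ is cofinal because $j$ is continuous at every $b(\eta)$. Hence $K=\Set{\beta<\nu}{\sup p[\beta]=\sup q[\beta]}$ is a club.

Let $\beta=[f]\in\Gamma$. Then $p$ is continuous at $\beta$, because $F_\beta$ is an exact upper bound. Since $\cof^M(\beta)\geq\tau>j(\delta)$, almost all $f(\eta)$ have cofinality greater than $\delta$. So $j$ is continuous at these ordinals, and therefore $q$ is continuous at $\beta$. Thus $p$ and $q$ agree on $\Gamma\cap K$.
\end{proof}

In $M$, the sequence $\vec C=[\eta\mapsto\vec C^\eta]$ is a $\square(\nu)$-sequence. Any thread of $\vec C$ is amenable, so by our assumption $\vec C$ has no thread in $\VV$. Apply Lemma \ref{lem:roots} to $\vec C$ and $\Gamma$, and let $u\in\prod_{\eta\in B}b(\eta)$ represent the resulting ordinal. As every $b(\eta)$ is regular and greater than $\delta^+$, we can recursively choose a pointwise strictly increasing sequence $\seq{r_\alpha}{\alpha<\delta^+}$ in $\prod_{\eta\in B}b(\eta)$ such that every set
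\[
Y_\alpha=\Gamma\cap Z(\vec C,[u],[r_\alpha],[r_{\alpha+1}])
\]
is stationary in $\nu$. For $\eta\in B$ and $\alpha<\delta^+$, let $\vec Z^\eta(\alpha)=Z(\vec C^\eta,u(\eta),r_\alpha(\eta),r_{\alpha+1}(\eta))$. For $a<j(\delta^+)$, define
\[
S_a=\bigl\{\beta\in\Gamma^*\bigm|\Set{\eta\in B}{F_\beta(\eta)\in j(\vec Z^\eta)(a)}\notin J\bigr\}.
\]
The sequence $\seq{j(\vec Z^\eta)}{\eta\in B}$ is in $M$, and hence so is $\seq{S_a}{a<j(\delta^+)}$.

If $\beta=[f]\in Y_\alpha\cap K$, then almost all $\eta$ satisfy $f(\eta)\in\vec Z^\eta(\alpha)$, and therefore also $F_\beta(\eta)=j(f(\eta))\in j(\vec Z^\eta)(j(\alpha))$. Since $J\cap U=\emptyset$, this shows that $Y_\alpha\cap K\subseteq S_{j(\alpha)}$. So $S_{j(\alpha)}$ is stationary.

\begin{claim*}
If $a\in j(\delta^+)\setminus j[\delta^+]$, then some amenable club in $\nu$ is disjoint from $S_a$.
\end{claim*}

\begin{proof}[Proof of the Claim]
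For $\eta\in B$, use Corollary \ref{cor:avoid} to pick an amenable club $D_\eta$ in $j(b(\eta))$ disjoint from $j(\vec Z^\eta)(a)$. For $\alpha<\nu$, let $F'_\alpha(\eta)$ be the least element of $D_\eta$ above $F_\alpha(\eta)$, and let $N(\alpha)$ be the least $\alpha'<\nu$ with $F'_\alpha<_JF_{\alpha'}$.

Fix $\beta<\nu$. The sequence $\seq{D_\eta\cap(F'_\beta(\eta)+1)}{\eta\in B}$ is in $M$, by amenability and closure under $\delta$-sequences. For $\alpha<\beta$, it determines $F'_\alpha(\eta)$ at every $\eta$ with $F_\alpha(\eta)<F_\beta(\eta)$, that is, outside a set in $J$. Hence $N\rest\beta\in M$. In particular, $N[\beta]$ is bounded in $\nu$. It follows that the set $E$ of limit ordinals below $\nu$ that are closed under $N$ is an amenable club.

Let $\beta\in E\cap\Gamma^*$, and let $P=\Set{\eta\in B}{0<F_\beta(\eta)\notin D_\eta}$. Define $g(\eta)=\sup(D_\eta\cap F_\beta(\eta))$ for $\eta\in P$, and $g(\eta)=0$ otherwise. Since the sets $D_\eta$ are closed, we have $g<_JF_\beta$. By exactness, there is $\alpha<\beta$ with
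\[
g<_JF_\alpha<_JF'_\alpha<_JF_{N(\alpha)}<_JF_\beta.
\]
But $F'_\alpha(\eta)\in D_\eta$, so no $\eta\in P$ satisfies $g(\eta)<F'_\alpha(\eta)<F_\beta(\eta)$. Hence $P\in J$. Thus $F_\beta(\eta)\in D_\eta$ outside a set in $J$, and $\beta\notin S_a$.
\end{proof}

Since $\nu>j(\delta^+)$, Lemma \ref{lem:criterion} now contradicts our assumption.
\end{proof}

\section{Cardinals of $\VV$ in the ultrapower}

To apply Theorem \ref{thm:scaled}, we have to produce scales in $M$ of exactly the right length. We will show in $\mathrm{ZFC}$ that these exist in all cases that arise from cardinals of $\VV$. Related uses of pcf theory appear in the work of Gitik and Shelah \cite{GS}, who prove, among other things, that $|j(j(\alpha))|=|j(\alpha)|$ for every $\alpha$.

\begin{lemma}\label{lem:scale}
Let $d$ be a strictly increasing function on a set in $U$ whose values are greater than $\tau$ and regular in $M$. Then there is a suitable ideal $J$ on some $B\subseteq\mathrm{dom}(d)$ such that $M$ contains a $J$-scale in $\prod_{\eta\in B}d(\eta)$ whose length is regular in $M$.
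\end{lemma}

\begin{proof}
Among the subsets of $\mathrm{dom}(d)$ in $U$, choose $B$ such that $\max\pcf(d[B])$, as computed in $M$, is minimal. Apply Fact \ref{fact:pcf}(i) in $M$ to $d[B]$, and transfer the ideal and the scale to $B$. By minimality, this ideal is disjoint from $U$.
\end{proof}

Let $i$ denote the ultrapower embedding of $M$ by $j(U)$, as computed in $M$. Its critical point is $j(\delta)$. By {\L}o\'s' Theorem, $i([f])=[j\circ f]$ for every ordinal-valued function $f$. So $i$ fixes $[f]$ if and only if $j$ fixes almost all values of $f$.

\begin{lemma}\label{lem:regular}
If $\theta>2^\delta$ is a regular cardinal, then $i(\theta)=\theta$, and either $j(\theta)=\theta$ or $\theta$ is scaled.
\end{lemma}

\begin{proof}
We argue by induction on $\theta$. Write $\theta=[b]$, where the values of $b$ are regular cardinals. If $b$ is constant on a set in $U$, with value $\theta_0$, then $\theta=j(\theta_0)$ and $\theta_0>\delta$. So $\theta=\cof(j(\theta_0))=\theta_0$, and both $j$ and $i$ fix $\theta$.

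Otherwise, we may assume that $b$ is strictly increasing. Since $\theta\geq\tau=j(\tau)$, we may also assume that its values are greater than $\tau$. For every $\eta$, we have $b(\eta)\leq j(b(\eta))<\theta$. Hence the induction hypothesis gives $i(b(\eta))=b(\eta)$.

By Lemma \ref{lem:scale}, there are a suitable ideal $J$ on some $B$ and a $J$-scale $\vec F=\seq{F_\alpha}{\alpha<\rho}\in M$ in $\prod_{\eta\in B}b(\eta)$. The map $\alpha\mapsto[F_\alpha]$ is strictly increasing and cofinal from $\rho$ to $\theta$. As $\theta$ is regular in $\VV$, it follows that $\rho=\theta$.

The embedding $i$ fixes $B$, $J$ and $b\rest B$. Therefore $i(\vec F)$ is a $<_J$-increasing sequence of length $i(\theta)$ in $\prod_{\eta\in B}b(\eta)$. Its terms represent a strictly increasing sequence of ordinals below $[b]=\theta$, and so $i(\theta)=\theta$. This means that $j(b(\eta))=b(\eta)$ for almost all $\eta$. After shrinking $B$, the scale $\vec F$ witnesses that $\theta$ is scaled.
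\end{proof}

\begin{lemma}\label{lem:cardinal}
If $\lambda$ is a cardinal with $\cof(\lambda)>2^\delta$, then $\cof^M(\lambda)$ is either equal to $j(\cof(\lambda))$ or scaled.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:regular}, we may assume that $\lambda$ is singular. Write $\lambda=[g]$ and let $b(\eta)=\cof(g(\eta))$, so that $\nu=\cof^M(\lambda)=[b]$. We have $\cof(\nu)=\cof(\lambda)\geq\tau$. If $b$ is constant on a set in $U$, then its value there must be $\cof(\lambda)$, and we are done. So we may assume that $b$ and $g$ are strictly increasing, with values greater than $\tau$.

Since $\nu\neq j(\delta)$, the map $i$ is continuous at $\lambda$. By Lemma \ref{lem:regular}, it fixes cofinally many ordinals below $\lambda$. Hence $i(\lambda)=\lambda$, and we may assume that $j(g(\eta))=g(\eta)$ for all $\eta$. It follows that $\cof^M(g(\eta))=j(b(\eta))$.

Lemma \ref{lem:scale} gives a suitable ideal $J$ on some $B$ and a $J$-scale in $\prod_{\eta\in B}j(b(\eta))$ that lies in $M$ and whose length $\rho$ is regular in $M$. It remains to show that $\rho=\nu$. Composing with increasing cofinal maps $j(b(\eta))\to g(\eta)$ in $M$, we obtain a $J$-scale $\seq{G_x}{x<\rho}\in M$ in $\prod_{\eta\in B}g(\eta)$.

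Let $\mu=\sup g[B]$. Then $\mu\leq\lambda<j(\mu)$, and $\mu<\lambda$ because $\cof(\mu)=\delta$. Consider a regular cardinal $\theta\in(\mu,\lambda)$. It is moved by $j$, so by Lemma \ref{lem:regular} and its proof there are a function $b_\theta$ representing $\theta$, a suitable ideal $J_\theta$ on some $B_\theta$, and a $J_\theta$-scale of length $\theta$ in $\prod_{\eta\in B_\theta}b_\theta(\eta)$ that lies in $M$. We may assume that $B_\theta\subseteq B$ and that $b_\theta<g$ on $B_\theta$. Extend $b_\theta$ and the terms of this scale by $0$ to all of $B$. The ideal $K_\theta$ on $B$ generated by $J\cup J_\theta\cup\{B\setminus B_\theta\}$ is suitable, and $b_\theta<_JG_x$ for some $x<\rho$. So $M$ contains a $<_{K_\theta}$-increasing sequence of length $\theta$ that is $<_{K_\theta}$-bounded by some $G_x$.

The number of ideals on $B$ in $M$ is at most $|j(\delta)|=2^\delta<\cof(\lambda)$. Hence there is an ideal $K$ with $K=K_\theta$ for cofinally many $\theta<\lambda$. Working in $M$, let $h(x)$ be the supremum of the lengths of the $<_K$-increasing sequences that are $<_K$-bounded by $G_x$. Since $K$ is suitable, $h(x)\leq[G_x]<\lambda$. Moreover, $h$ is non-decreasing because $J\subseteq K$, and it is cofinal in $\lambda$ by the choice of $K$. As $h\in M$ and $\rho$ is regular in $M$, we conclude that $\cof^M(\lambda)=\rho$.
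\end{proof}

\section{The characterization}

We can now combine the results of the last three sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Fact \ref{fact:LM}(i). For the other, assume that $\theta=\cof(\lambda)$ is not weakly compact, and let $\nu=\cof^M(\lambda)$. Then $\cof(\nu)=\theta$, and by Fact \ref{fact:LM}(iv) it suffices to show that $\nu$ carries a fresh set. If $\nu=j(\theta)$, this follows from (b) and Fact \ref{fact:LM}(iii). So assume that $\nu\neq j(\theta)$.

Suppose that (1) holds. By Lemma \ref{lem:cardinal}, $\nu$ is scaled, with witnesses $B$, $b$ and $J$. The ordinal $\mu=\sup_{\eta\in B}j(b(\eta))$ is at most $\nu$ and has cofinality $\delta$ in $M$, so $\mu<\nu$. The scale shows that $\nu\leq\mu^\delta$ holds in $M$. Hence $\nu$ is not inaccessible in $M$, and almost all $b(\eta)$ fail to be weakly compact. By (b), Theorem \ref{thm:scaled} applies.

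Suppose that (2) holds, and write $\nu=[b]$, where the values of $b$ are regular cardinals greater than $\delta$. Since $\nu\neq j(\theta)$, we may assume that $b$ is strictly increasing. The supremum $\kappa$ of its values is a singular cardinal of cofinality $\delta$, and $\theta$ is the cofinality of $\prod_\eta b(\eta)/U$. Fewer than $\kappa$ many elements of this product can be bounded on a tail of coordinates. So $\kappa<\theta\leq\pp(\kappa)$, that is, $\theta=\kappa^+$. Moreover, $\sup j[\kappa]=\sup_\eta j(b(\eta))\leq\nu$, and this inequality is strict because $\cof(\nu)\neq\delta$. Hence Theorem \ref{thm:succ} applies.
\end{proof}

Corollary \ref{cor:main} follows from Theorem \ref{thm:main} together with parts (i) and (ii) of Fact \ref{fact:LM}.

\section{An ordinal without fresh sets}

In this section, we add $\square(\theta)$-sequences to a model with a supercompact cardinal. Threading these sequences restores compactness, as in the arguments for $\square_\kappa$ in \cite{CFM}. The threads add no fresh subsets to weakly compact cardinals, and this will allow us to pull compactness back at an ultraproduct of such cardinals. See \cite{CuH} for the standard facts on Easton's Lemma and on lifting embeddings.

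\begin{proof}[Proof of Theorem \ref{thm:counter}]
Force with Laver's preparation \cite{La} above $\delta^+$. We obtain a model $\WW$ in which $2^\delta=\delta^+$, the $\GCH$ holds from $\sigma$ on, $\delta$ and $\Lambda$ are measurable, and $\sigma$ remains supercompact after any ${<}\sigma$-directed closed forcing. Work in $\WW$. Let $I$ consist of $\sigma$ and of all regular cardinals in $(\sigma,\Lambda)$ that are not weakly compact.

For $\theta\in I$, let $\SQ_\theta$ consist of the sequences $s=\seq{C^s_\gamma}{\gamma\in\Lim,\ \gamma\leq\gamma_s}$ that satisfy the coherence condition, where $\gamma_s<\theta$ is a limit ordinal. We order $\SQ_\theta$ by end-extension. Let $\QQ_\theta$ have the same conditions, but let $t$ be strictly below $s$ only if $t$ end-extends $s$ and $\gamma_s\in\Lim(C^t_{\gamma_t})$.

The poset $\QQ_\theta$ has size $\theta$. It is ${<}\theta$-directed closed, since its directed sets are chains, and a descending sequence without a last element has a lower bound whose top club is the union of the top clubs of its terms. The identity is a projection from $\QQ_\theta$ to $\SQ_\theta$. Indeed, if $t$ end-extends $s$, then adding the club
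\[
C^s_{\gamma_s}\cup\{\gamma_s\}\cup[\gamma_t,\gamma_t+\omega)
\]
on top of $t$ gives a condition that is below $s$ in $\QQ_\theta$ and below $t$ in $\SQ_\theta$.

Let $\SQ$ and $\QQ$ be the Easton support products of these posets over $I$. Then $\QQ$ is ${<}\sigma$-directed closed and projects to $\SQ$. By Easton's argument, it preserves cofinalities and the $\GCH$ from $\sigma$ on. Let $H\times g$ be generic for $\QQ\times\Col(\delta^+,{<}\sigma)$ over $\WW$, let $G$ be the induced generic filter on $\SQ$, and set
\[
\VV=\WW[G][g]\subseteq\VV'=\WW[H][g].
\]
These models have the same $\delta$-sequences of ordinals as $\WW$, so $U$ is a normal ultrafilter in both. Both satisfy (a) and $\sigma=\delta^{++}$, cofinalities from $\sigma$ on are preserved, and $\Lambda$ remains inaccessible. If $\theta\in(\sigma,\Lambda)$ is weakly compact in $\WW$, then $\theta\notin I$, and Easton's Lemma shows that
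\begin{equation}\label{eq:easton}
\mathcal P(\theta)^{\VV}\subseteq\WW[G\rest\theta][g]\quad\text{and}\quad\mathcal P(\theta)^{\VV'}\subseteq\WW[H\rest\theta][g].
\end{equation}

\begin{claim*}
In $\VV$, the principle $\square(\theta)$ holds for every $\theta\in I$, and all other regular cardinals in $(\delta^+,\Lambda)$ are weakly compact.
\end{claim*}

\begin{proof}[Proof of the Claim]
For $\theta\in I$, the filter $G$ adds a coherent sequence on $\theta$. Suppose that a condition in $\SQ\times\Col(\delta^+,{<}\sigma)$ forces $\dot C$ to be a thread of it. Below this condition, pick descending conditions $p_n$ whose $\theta$-th coordinates have tops $\gamma_n$, and ordinals $\beta_n\in(\gamma_n,\gamma_{n+1})$ with $p_{n+1}\Vdash\beta_n\in\dot C$. There is a lower bound whose $\theta$-th coordinate has top $\gamma=\sup_n\gamma_n$ and top club $\Set{\gamma_n}{n<\omega}$. It forces that $\gamma\in\Lim(\dot C)$ and $\beta_0\in\dot C\setminus C_\gamma$, a contradiction.

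Now let $\theta\in(\sigma,\Lambda)$ be weakly compact in $\WW$, and let $\dot A$ be a nice $\SQ\rest\theta$-name for a subset of $\theta$. In $\WW$, take an elementary embedding $k:N_0\to N_1$ with critical point $\theta$ between transitive models of $\mathrm{ZFC}^-$ of size $\theta$ that are closed under ${<}\theta$-sequences, with $\WW_\theta,\SQ\rest\theta,\QQ\rest\theta,\dot A\in N_0$ (see \cite{Hau}). Then $k(\SQ\rest\theta)$ factors as $(\SQ\rest\theta)\times\mathbb R$. Here $\mathbb R$ is a projection of the corresponding tail of $k(\QQ\rest\theta)$, which is ${<}\theta$-closed. So $\WW$ contains a filter $K$ on $\mathbb R$ that is generic over $N_1$. As $G\rest\theta$ is generic over $N_1[K]\subseteq\WW$, the embedding $k$ lifts to $N_0[G\rest\theta]$ inside $\WW[G\rest\theta]$. Since $\theta$ remains inaccessible, this shows that it is weakly compact in $\WW[G\rest\theta]$. The collapse has size less than $\theta$, so $\theta$ is weakly compact in $\WW[G\rest\theta][g]$, and hence in $\VV$ by \eqref{eq:easton}.
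\end{proof}

\begin{claim*}
Let $\theta\in(\sigma,\Lambda)$ be weakly compact in $\WW$. If $h\in\VV'$ is a subset of $\theta$ whose proper initial segments are in $\VV$, then $h\in\VV$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\VV^*=\WW[G\rest\theta][g]$, and let $\TT$ be the set $G\rest\theta$ with the ordering of $\QQ$. By \eqref{eq:easton}, the proper initial segments of $h$ are in $\VV^*$, and $h$ lies in a $\TT$-generic extension of $\VV^*$. Work in $\VV^*$, where $\theta$ is weakly compact.

We first check that $\TT\times\TT$ has the $\theta$-chain condition. Let $(t^0_\alpha,t^1_\alpha)$, for $\alpha<\theta$, be conditions. By Fodor's Lemma, there are inaccessible $\alpha<\beta<\theta$ such that, for $n<2$, we have $t^n_\alpha\rest\alpha=t^n_\beta\rest\beta$ and the support of $t^n_\alpha$ is contained in $\beta$. Then $t^n_\alpha\cup t^n_\beta$ is a common extension of $t^n_\alpha$ and $t^n_\beta$ in $\TT$.

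The rest is a known argument (see \cite{Un}). Suppose that $t\in\TT$ forces that $\dot h$ is a new subset of $\theta$ with all proper initial segments in $\VV^*$. Recursively choose increasing ordinals $x_\alpha<\theta$ and conditions $t^0_\alpha,t^1_\alpha\leq t$ that decide $\dot h\cap\sup_{\beta<\alpha}x_\beta$ in the same way and $\dot h\cap x_\alpha$ in different ways. The pairs $(t^0_\alpha,t^1_\alpha)$, for $\alpha<\theta$, form an antichain in $\TT\times\TT$, a contradiction.
\end{proof}

Let $b\in\WW$ be a strictly increasing $\delta$-sequence of cardinals in $(\sigma,\Lambda)$ that are weakly compact in $\WW$. Let $\kappa$ be its supremum and let $\nu=[b]$. Since $\kappa^\delta=\kappa^+$, we have $\cof(\nu)=\kappa^+$ in all of our models. Fix a set $A\subseteq\nu$ that is amenable in $\VV$. We will show that $A\in\Ult(\VV,U)$. The next claim follows the ideas of \cite{Sa} and \cite[Theorem 7.3]{LM}.

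\begin{claim*}
$A\in\Ult(\VV',U)$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Pick functions $f_\gamma\in\prod_\eta b(\eta)$ and $c_\gamma$, for $\gamma<\kappa^+$, such that the ordinals $[f_\gamma]$ are increasing and cofinal in $\nu$, and $[c_\gamma]=A\cap[f_\gamma]$. For $\gamma<\gamma'$, we have $c_\gamma(\eta)=c_{\gamma'}(\eta)\cap f_\gamma(\eta)$ for almost all $\eta$.

Let $k$ witness that $\sigma$ is $\kappa^+$-supercompact in $\WW[H]$. In an extension of $\VV'$ by the ${<}\delta^+$-closed poset $\Col(\delta^+,[\sigma,k(\sigma)))$, the embedding $k$ lifts to $\VV'$. It fixes $U$. Let $c$ be the term of $k(\seq{c_\gamma}{\gamma<\kappa^+})$ with index $\sup k[\kappa^+]<k(\kappa^+)$, and set $h(\eta)=b(\eta)\cap k^{-1}[c(\eta)]$. For every $\gamma<\kappa^+$, elementarity gives $k(c_\gamma(\eta))=c(\eta)\cap k(f_\gamma(\eta))$ for almost all $\eta$, and for these $\eta$ we have $c_\gamma(\eta)=h(\eta)\cap f_\gamma(\eta)$. So $h$ represents $A$ in this extension. By Fact \ref{fact:LM}(v), applied in $\VV'$, it follows that $A\in\Ult(\VV',U)$.
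\end{proof}

Let $h\in\VV'$ represent $A$, with $h(\eta)\subseteq b(\eta)$ for all $\eta$. Suppose that, for almost all $\eta$, there is $f(\eta)<b(\eta)$ with $h(\eta)\cap f(\eta)\notin\VV$. Then $f\in\VV$, and by amenability $A\cap[f]=[c]$ for some $c\in\VV$. So $h(\eta)\cap f(\eta)=c(\eta)\in\VV$ for almost all $\eta$, a contradiction.

By the second claim, there is therefore a set $B\in U$ with $h(\eta)\in\VV$ for all $\eta\in B$. As $\VV'$ adds no $\delta$-sequences to $\VV$, we have $h\rest B\in\VV$, and hence $A\in\Ult(\VV,U)$. Together with the first claim, this shows that $\VV_\Lambda$ is the desired model.
\end{proof}

In this model, $\kappa^+$ carries a fresh set by Theorem \ref{thm:main}. So, even under (a) and (b), the cofinality of an ordinal does not determine whether it carries a fresh set.

\section{Open Questions}\label{sec:open}

Assume (b) and (c), and suppose that the equivalence in Theorem \ref{thm:main} fails for a limit ordinal $\lambda$ of cofinality greater than $2^\delta$. Our proofs show that $\cof^M(\lambda)$ is neither a cardinal of $\VV$ nor scaled, and that $\kappa^+<\cof(\lambda)\leq\pp(\kappa)$ for some singular $\kappa$ of cofinality $\delta$. We have not been able to rule out this situation or to force it.

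\begin{question}
Assume (b) and (c). Does every limit ordinal whose cofinality is greater than $2^\delta$ and not weakly compact carry a fresh set?
\end{question}

Our methods also give no information about cardinals below $j(\delta)$. The following case is not settled by the results of \cite{Cu}, since $M$ never contains all subsets of $2^\delta$.

\begin{question}
Assume (b), and suppose that $2^\delta$ is regular and greater than $\delta^+$. Does $2^\delta$ carry a fresh set?
\end{question}

\end{document}
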